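\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}
\newtheorem{thma}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{rem}{Remark}[section]
\newtheorem{ex}{Example}
\newtheorem{prob}{Problem}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\Om}{\Omega}
\newcommand{\pa}{\partial}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Tang}{Tang}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\Ext}{Ext}

\begin{document}

\title[Tangencies with spheres]{Tangencies of holomorphic distributions with spheres}
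\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the ranks of the holomorphic distributions, integrable or not, that can be transverse to a sphere in $\C^n$: they are $1$ and, when $n$ is even, $n-1$. For any other rank $k$ we prove that the tangency set with every embedded rational homology sphere has dimension at least $2(n-k)-1$, and this bound is sharp. The proof rests on a Poincar\'e--Hopf formula for distributions of arbitrary rank, whose local index is positive and, in the intermediate ranks, never equal to one.
\end{abstract}

\maketitle

\tableofcontents

\section{Basic notions and results}

A holomorphic vector field transverse to the boundary of a ball of $\C^n$ has exactly one zero in the ball, by a theorem of Douady and Ito \cite{it}. Ito and Sc\'ardua proved the same for a holomorphic $1$-form whose kernel is transverse to the boundary, and showed that in this case $n$ must be even \cite{is1}. These results concern distributions of rank one and of codimension one. Our purpose is to treat all ranks. We begin by fixing the terminology.

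Let $M$ be a complex manifold of dimension $n\ge2$. A {\it holomorphic distribution} of rank $k$ on $M$ is a coherent subsheaf $\cD\subset TM$ of rank $k$ such that $\cQ=TM/\cD$ is torsion free. We always assume that $1\le k\le n-1$, and we write
\[
q=n-k
\]
for the codimension. The singular set $\Sing(\cD)$ is the analytic set where $\cQ$ is not locally free. Outside it, $\cD$ is a field of complex $k$-planes $\cD_x\subset T_xM$. No integrability is assumed.

\begin{definition}\label{d:1}
Let $S\subset M\setminus\Sing(\cD)$ be a smooth real hypersurface. The {\it tangency set} of $\cD$ with $S$ is
\[
\Tang(\cD,S)=\{x\in S\mid \cD_x\subset T_xS\}.
\]
Thus $\cD$ is transverse to $S$ exactly when $\Tang(\cD,S)=\emptyset$.
\end{definition}

\begin{rem}\label{r:11}
We will use the following two facts.
\begin{itemize}
\item[a.] Let $\langle\,,\rangle$ be a Hermitian metric, linear in the first variable, and let $\nu$ be a unit normal field along $S$. Since $\cD_x$ is a complex subspace, $x\in\Tang(\cD,S)$ if, and only if, $\langle u,\nu(x)\rangle=0$ for all $u\in\cD_x$.
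\item[b.] Let $S\subset\C^n$ be compact and connected, and let $\Om$ be the bounded component of $\C^n\setminus S$. A distribution $\cD$ without singularities on a tubular neighborhood $V$ of $S$ extends to $\Om\cup V$ with finitely many singular points.

Indeed, after a linear change of coordinates, $\cD$ is the common kernel of forms $dz_j-\sum_{i\le k}f_{ij}\,dz_i$, $j>k$, with $f_{ij}$ meromorphic on $V$. The Hartogs theorem for meromorphic functions says that, if $K$ is a compact subset of a domain $W\subset\C^n$ and $W\setminus K$ is connected, then meromorphic functions on $W\setminus K$ extend to $W$ (see \cite{mp}). Hence the $f_{ij}$ extend to $\Om\cup V$, and so does $\cD$. The singular set of the extension is compact and analytic, hence finite.
\end{itemize}
\end{rem}

\begin{ex}\label{ex:1}
Let $\cD$ be the constant distribution parallel to a $k$-plane $P\subset\C^n$. Its tangency set with the unit sphere $S^{2n-1}$ is $P^\perp\cap S^{2n-1}$, a sphere of dimension $2q-1$.
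\end{ex}

\begin{ex}\label{ex:2}
The radial vector field $R=\sum_j z_j\frac{\pa}{\pa z_j}$ is transverse to $S^{2n-1}$. If $n=2m$, the kernel of
\[
\omega=\sum_{j=1}^m\left(z_{2j-1}\,dz_{2j}-z_{2j}\,dz_{2j-1}\right)
\]
contains $R$, so it is transverse to $S^{2n-1}$ as well. It is not integrable if $m\ge2$. The results quoted above show that the singularities of these two examples are typical.

\begin{thma}[\cite{it}, \cite{is1}]\label{t:11}
Let $\cD$ be defined near the closed unit ball of $\C^n$ by a holomorphic vector field, or by a holomorphic $1$-form, without zeros on $S^{2n-1}$. If $\cD$ is transverse to $S^{2n-1}$, then the vector field or the form has a unique zero in the ball, and this zero is non-degenerate. In the case of a $1$-form, $n$ is even.
\end{thma}

For further results in codimension one, in the integrable and in the non-integrable case, see \cite{is2} and \cite{is3}.
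\end{ex}

\begin{ex}\label{ex:3}
Smooth fields of complex planes transverse to a sphere exist in the other ranks too. If $n$ is even, the vectors $z$ and $(-\bar z_2,\bar z_1,\dots,-\bar z_n,\bar z_{n-1})$ span such a field of rank two along $S^{2n-1}$. More generally, for each $k$ there are infinitely many $n$ such that $z\in S^{2n-1}$ can be completed continuously to a unitary $k$-frame \cite{aw}. The span of this frame is transverse to the sphere.
\end{ex}

Topology alone, therefore, does not decide the following problem. As far as we know, it has remained open for $2\le k\le n-2$.

\begin{prob}\label{p:1}
For which $n$ and $k$ is there a holomorphic distribution of rank $k$ transverse to $S^{2n-1}\subset\C^n$?
\end{prob}

We solve it in a quantitative form, and without any convexity assumption. Below, $\check H$ denotes \v Cech cohomology.

\begin{thm}\label{t:1}
Let $S\subset\C^n$, $n\ge2$, be a compact smooth real hypersurface with the rational homology of $S^{2n-1}$. Let $\cD$ be a holomorphic distribution of rank $k$ and codimension $q$, without singularities, on a neighborhood of $S$. Then at least one of the following holds:
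\begin{itemize}
\item[(a)] $\check H^{2q-1}(\Tang(\cD,S),\Q)\ne0$. In particular, $\Tang(\cD,S)$ is non-empty and its topological dimension is at least $2q-1$.
\item[(b)] Either $k=1$, or $q=1$ and $n$ is even. Moreover, $\cD$ has exactly one singular point in the domain bounded by $S$, and near this point it is defined by a vector field, respectively a $1$-form, with a non-degenerate zero.
\end{itemize}
\end{thm}

Example \ref{ex:1} shows that the bound $2q-1$ is sharp for all $n$ and $k$. Together with example \ref{ex:2}, the theorem answers problem \ref{p:1}.

\begin{cor}\label{c:1}
There is a holomorphic distribution of rank $k$ transverse to $S^{2n-1}$ if, and only if, $k=1$, or $k=n-1$ and $n$ is even.
\end{cor}

Theorem \ref{t:11} is proved by counting the zeros of a vector field or of a $1$-form. For $2\le k\le n-2$ a substitute for this count is needed: as we will see, neither $\cD$ nor its annihilator is then free at an isolated singularity. We use two polar varieties of complementary dimensions.

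Let $\cD$ be a distribution on a ball centered at $0\in\C^n$, with $\Sing(\cD)\subset\{0\}$, and let $U$ be the punctured ball. A vector $v\in\C^n\setminus\{0\}$ defines holomorphic sections $\langle\cdot,v\rangle|_{\cD}$ of $\cD^*$ and $v \bmod\cD$ of $\cQ$. We call $v$ {\it admissible} if both are transverse to the zero section over $U$. By Sard's theorem, almost every $v$ is admissible. For such $v$, the closures in the ball
\begin{equation}\label{eq:polar}
A_v=\ov{\{x\in U\mid \cD_x\subset v^\perp\}},\qquad B_v=\ov{\{x\in U\mid v\in\cD_x\}}
\end{equation}
are analytic, by the Remmert--Stein theorem. They are empty or of pure dimensions $q$ and $k$, respectively. Since $v\notin v^\perp$, we have $A_v\cap B_v\subset\{0\}$.

\begin{definition}\label{d:2}
The {\it index} $\mu(\cD,0)$ is the intersection multiplicity of $A_v$ and $B_v$ at the origin. It is zero if $A_v\cap B_v=\emptyset$.
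\end{definition}

We will see in lemma \ref{l:21} that the index depends neither on $v$ nor on the coordinates.

\begin{rem}\label{r:12}
If $k=1$, then $\cD$ is generated near $0$ by a vector field $\sum a_j\frac{\pa}{\pa z_j}$. After a unitary change of coordinates we may assume that $v$ is a multiple of $\frac{\pa}{\pa z_n}$. Then $A_v=(a_n=0)$ and $B_v=(a_1=\dots=a_{n-1}=0)$, so that $\mu(\cD,0)=\dim_\C\cO_n/(a_1,\dots,a_n)$ is the Milnor number. If $q=1$, then $\cD$ is the kernel of a form $\sum a_j\,dz_j$, and the same holds with $A_v$ and $B_v$ interchanged. In both cases $\mu(\cD,0)=1$ means that the zero is non-degenerate.
\end{rem}

Theorem \ref{t:1} follows from a local and a global property of the index.

\begin{thm}\label{t:2}
Let $\cD$ be a germ of distribution at $0\in\C^n$ with $\Sing(\cD)\subset\{0\}$. Then $\mu(\cD,0)>0$ if, and only if, $0\in\Sing(\cD)$. If $2\le k\le n-2$, then $\mu(\cD,0)\ne1$.
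\end{thm}

\begin{thm}\label{t:3}
Let $\Om$ be a relatively compact domain, with smooth and possibly empty boundary, in a complex manifold $M$. Let $\cD$ be a distribution of rank $k$ and codimension $q$ on $M$, with finitely many singular points in $\Om$ and none on $\pa\Om$. Assume that
\[
H_{2q}(\Om,\Q)=0\quad\text{and}\quad \check H^{2q-1}(\Tang(\cD,\pa\Om),\Q)=0.
\]
Then
\[
\sum_{p\in\Om\cap\Sing(\cD)}\mu(\cD,p)=(-1)^{k-1}\chi(\Om).
\]
\end{thm}

The second hypothesis holds when $\cD$ is transverse to $\pa\Om$. For a $1$-form transverse to the boundary of a domain in $\C^n$, the formula is that of \cite{is1}.

Here are some other consequences of the properties of the index.

\begin{cor}\label{c:2}
If $0\in\C^n$ is an isolated singular point of $\cD$, then the map $x\mapsto\cD_x$, from a small sphere around $0$ to the Grassmannian of $k$-planes in $\C^n$, is not homotopic to a constant.
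\end{cor}

\begin{cor}\label{c:3}
Let $\cD$ be a germ of distribution at $0\in\C^n$ with $\Sing(\cD)\subset\{0\}$. Assume that a holomorphic vector field $X$ tangent to $\cD$ has an isolated zero at $0$. Then $k$ is odd and the Milnor number of $X$ equals $\mu(\cD,0)$. If the zero is non-degenerate, then $k=1$ or $k=n-1$.
\end{cor}

\begin{cor}\label{c:4}
On a Hopf manifold or a Calabi--Eckmann manifold, the singular set of a holomorphic distribution is either empty or of positive dimension.
\end{cor}

\begin{rem}\label{r:13}
Isolated singularities do occur in intermediate rank. Let $N$ be the null correlation bundle on $\PP^3$. Four general sections generate $N(1)$ (cf. \cite{ta2} and \cite{dn}), so there is an exact sequence
\[
0\to\cS\to\cO_{\PP^3}^{4}\to N(1)\to0.
\]
The pull-back of $\cS$ to $\C^4\setminus\{0\}$ defines a distribution of rank two on $\C^4$. Since $c_2(\cS^*)=c_2(N(1))=2$, the sets $A_v$ and $B_v$ are cones over two disjoint curves of degree two. Hence the index is $4$.
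\end{rem}

The proof of theorem \ref{t:2} gives $\mu\ge4$ at a singular point when $k=q=2$ or $k,q\ge3$. So this example has the least possible index for rank two in $\C^4$. We do not know the answer in higher dimension.

\begin{prob}
For which $n\ge5$ and $2\le k\le n-2$ is there a distribution of rank $k$ with an isolated singularity at $0\in\C^n$, and what is its least possible index?
\end{prob}

The disjointness of the two Schubert conditions in (\ref{eq:polar}) is classical. It is the geometric form of the Chern class relation used by Tango to study maps from projective spaces to Grassmannians \cite{ta1}, \cite{ta2}. Topologically, our index is a linking number of the kind that defines the Hopf invariant. We also use two known facts about bundles on a punctured ball, going back to Faltings \cite{fa} and Horrocks \cite{ho}, which we prove in the form that we need.

Theorems \ref{t:1}, \ref{t:2} and \ref{t:3} are proved in section \ref{s:2}. In section \ref{ss:21} we state four lemmas and deduce the theorems from them. The lemmas are proved in sections \ref{ss:22} to \ref{ss:25}. Section \ref{s:3} contains the proofs of corollaries \ref{c:2}, \ref{c:3} and \ref{c:4}.

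\section{Proof of theorems \ref{t:1}, \ref{t:2} and \ref{t:3}}\label{s:2}

\subsection{Preliminaries and outline of the proof}\label{ss:21}
We recall some standard facts about two germs $A$, $B$ of pure dimensional analytic sets through $0\in\C^n$ (see \cite{ch} and \cite{fu}):
\begin{itemize}
\item[(I)] $\dim(A\cap B)\ge\dim A+\dim B-n$.
\item[(II)] If $\dim A+\dim B=n$ and $A\cap B=\{0\}$, then their intersection multiplicity equals their topological intersection number at $0$. Equivalently, it is the linking number of their intersections with a small sphere. It is at least $\mult_0(A)\cdot\mult_0(B)$.
\item[(III)] $\mult_0(A)=1$ if, and only if, $A$ is smooth at $0$.
\end{itemize}
We also need the usual bound for determinantal loci:
\begin{itemize}
\item[(IV)] If $a\le b$, the set where a holomorphic $a\times b$ matrix has rank less than $a$ has codimension at most $b-a+1$ at each of its points.
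\end{itemize}

The link between the polar varieties and the topology of vector fields is the following. Let $\cP$ be a smooth field of complex $k$-planes in $TM$, over some submanifold of $M$, and fix a Hermitian metric. To a vector $w$ we associate
\begin{equation}\label{eq:st}
s(w)=\langle\cdot,w\rangle|_{\cP}\in\cP^*,\qquad t(w)=w\bmod\cP\in TM/\cP.
\end{equation}
The map $\Phi=(s,t)$ is an isomorphism of real vector bundles from $TM=\cP\oplus\cP^\perp$ to $\cP^*\oplus TM/\cP$. It is antilinear on the first summand and linear on the second. Therefore
\begin{equation}\label{eq:sign}
\text{$\Phi$ multiplies the complex orientation by $(-1)^k$.}
\end{equation}
For $\cP=\cD$ and a constant field $w=v$, the zero sets of $s(w)$ and $t(w)$ are $A_v\setminus\{0\}$ and $B_v\setminus\{0\}$.

\begin{lemma}\label{l:21}
The index $\mu(\cD,0)$ does not depend on the admissible vector or on the coordinates. It vanishes if the map $x\mapsto\cD_x$, restricted to a small sphere, is homotopic to a constant.
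\end{lemma}

The definitions of admissible vector and of $A_v$, $B_v$ make sense for any holomorphic subbundle $\cS$ of rank $r$ of the trivial bundle $U\times\C^N$, where $U\subset\C^n$ is a punctured ball and $0<r<N\le n$. In this case $v\in\C^N$, and the sets $A_v$, $B_v$ are empty or of pure dimensions $n-r$ and $n-N+r$.

\begin{lemma}\label{l:22}
If $N<n$, or if $A_v\cap B_v=\emptyset$ for some admissible $v$, then $\cS$ extends across the origin as a subbundle.
\end{lemma}

The case $N<n$ is a form of Faltings' bound \cite{fa}. The next lemma says that a smooth polar variety is a strong restriction.

\begin{lemma}\label{l:23}
Let $\cE$ be a reflexive sheaf of rank $r$ near $0\in\C^n$, locally free outside $0$. Let $\sigma$ be a section of $\cE$ which is transverse to the zero section outside $0$. Assume that the closure $Z$ of its zero set in the punctured neighborhood contains $0$ and is smooth at $0$. If $\dim Z\ge3$, or if $\dim Z=r=2$, then $\cE$ is free at $0$.
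\end{lemma}

For the last lemma, let $M$, $\Om$ and $\cD$ be as in the first two sentences of theorem \ref{t:3}, and fix a Hermitian metric on $M$. Let $w_0$ be a continuous section of $TM|_{\pa\Om}$ without zeros. We denote by $I(w_0)$ the sum of the Poincar\'e--Hopf indices of an extension of $w_0$ to $\ov\Om$ with isolated zeros, and we put
\[
T(w_0)=\{x\in\pa\Om\mid w_0(x)\perp\cD_x\}.
\]

\begin{lemma}\label{l:24}
If $H_{2q}(\Om,\Q)=0$ and $\check H^{2q-1}(T(w_0),\Q)=0$, then
\[
\sum_{p\in\Om\cap\Sing(\cD)}\mu(\cD,p)=(-1)^{k-1}I(w_0).
\]
\end{lemma}

Let us deduce the theorems.

\begin{proof}[Proof of theorem \ref{t:2}]
If $\cD$ is regular at $0$, we can choose an admissible $v\notin\cD_0$. Then $0\notin B_v$ and $\mu(\cD,0)=0$. Assume from now on that $0\in\Sing(\cD)$. By lemma \ref{l:22}, both $A_v$ and $B_v$ contain $0$, and (II) gives
\begin{equation}\label{eq:mult}
\mu(\cD,0)\ge\mult_0(A_v)\cdot\mult_0(B_v)\ge1.
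\end{equation}

Suppose that $k,q\ge2$. We claim that neither $\cD^*$ nor $\cQ^{**}$ is free at $0$. The sheaf $\cD$ is reflexive, because $\cQ$ is torsion free. If $\cD^*$ were free, then $\cD$ would be free, and its inclusion in the tangent sheaf would be given by an $n\times k$ matrix whose rank drops exactly at $0$. This contradicts (IV), since $n-k+1<n$. If $\cQ^{**}$ were free, then $\cD$ would be the kernel of a $q\times n$ matrix of rank $q$ outside $0$. Since $n-q+1<n$, the rank would be $q$ at $0$ too, and $\cD$ would be regular. This proves the claim.

Now $A_v$ has dimension $q$ and is defined by a section of $\cD^*$, which has rank $k$. By lemma \ref{l:23} and the claim, $A_v$ is singular at $0$ if $q\ge3$ or $k=q=2$. In the same way, using $\cQ^{**}$, we see that $B_v$ is singular at $0$ if $k\ge3$ or $k=q=2$. In every case one of them is singular, so $\mu(\cD,0)\ge2$ by (III) and (\ref{eq:mult}).
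\end{proof}

\begin{proof}[Proof of theorem \ref{t:3}]
Apply lemma \ref{l:24} to the outward unit normal field $\nu$. By remark \ref{r:11} we have $T(\nu)=\Tang(\cD,\pa\Om)$, and by the Poincar\'e--Hopf theorem $I(\nu)=\chi(\Om)$.
\end{proof}

\begin{proof}[Proof of theorem \ref{t:1}]
Let $\Om$ be the domain bounded by $S$. By Alexander duality it has the rational homology of a point. By remark \ref{r:11}, $\cD$ extends to $\Om$ with finitely many singular points. If (a) fails, theorem \ref{t:3} gives
\[
\sum_{p\in\Om\cap\Sing(\cD)}\mu(\cD,p)=(-1)^{k-1}.
\]
By theorem \ref{t:2}, every term is a positive integer. Hence $k$ is odd, and there is exactly one singular point, of index one. Again by theorem \ref{t:2}, $k=1$ or $k=n-1$. In the second case $n$ is even, because $k$ is odd. The non-degeneracy follows from remark \ref{r:12}, and so (b) holds.
\end{proof}

\subsection{Proof of lemma \ref{l:21}}\label{ss:22}
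Let $S$ be a small sphere around $0$. Consider triples $(\cP,h,w)$ formed by a smooth field $\cP$ of complex $k$-planes, a Hermitian metric $h$ and a vector field $w$ without zeros, all defined along $S$. Since $\Phi$ is an isomorphism, the sections $s(w)$ and $t(w)$ of (\ref{eq:st}) have no common zero. After a small perturbation of $w$, both are transverse to the zero section. Their zero sets are then disjoint closed submanifolds of $S$, of dimensions $2q-1$ and $2k-1$, oriented by means of the complex orientations of their normal bundles. Let $\ell(\cP,h,w)$ be their linking number.

A homotopy of triples, put in general position, gives two disjoint oriented cobordisms in $S\times[0,1]$. Hence $\ell$ is well defined and invariant under homotopy. By (II), we have $\mu(\cD,0)=\ell(\cD,h_0,v)$, where $h_0$ is the Euclidean metric.

Any two Hermitian metrics are homotopic, and so are any two vector fields without zeros on a ball. Moreover, small spheres in two coordinate systems are isotopic in the punctured neighborhood. This proves the first assertion. For the second, we can deform $\cD|_S$ to a constant plane $P$ and take $v\notin P$. Then $t(v)$ has no zeros, and $\ell=0$.
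\qed

\subsection{Proof of lemma \ref{l:22}}\label{ss:23}
Let $v$ be admissible. If $N<n$ and both $A_v$ and $B_v$ contain $0$, then (I) gives
\[
\dim(A_v\cap B_v)\ge(n-r)+(n-N+r)-n=n-N>0.
\]
This is impossible, because $A_v\cap B_v\subset\{0\}$. So in both cases of the statement we may assume that $0\notin B_v$ or $0\notin A_v$. We argue by induction on $N$, noting that a subbundle of rank $0$ or of full rank extends trivially.

Suppose that $0\notin B_v$. After shrinking the ball, $v\notin\cS_x$ for all $x\in U$. The projection $\C^N\to\C^N/\C v$ then maps $\cS$ isomorphically onto a subbundle $\cS'$ of a trivial bundle of rank $N-1<n$. By induction, $\cS'$ extends as a subbundle. Choose a frame of the extension near $0$, and lift it to a frame $e_1,\dots,e_r$ of $\cS$ on a punctured neighborhood of $0$. By Hartogs' theorem the $e_i$ extend holomorphically to $0$, as maps to $\C^N$. The vectors $e_i(0)$ are independent because their projections are. Hence $\cS$ extends as a subbundle.

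Suppose that $0\notin A_v$. After shrinking the ball, the linear form $\langle\cdot,v\rangle$ belongs to no fiber of the annihilator of $\cS$ in $U\times(\C^N)^*$. The previous argument shows that the annihilator extends as a subbundle, and therefore so does $\cS$.
\qed

\subsection{Proof of lemma \ref{l:23}}\label{ss:24}
Put $d=\dim Z=n-r$, and choose coordinates in which $Z=(z_{d+1}=\dots=z_n=0)$. By transversality, the derivative of $\sigma$ identifies $\cE|_{Z\setminus\{0\}}$ with the normal bundle of $Z\setminus\{0\}$, which is trivial.

\smallskip
{\it First case: $d\ge3$.} We follow Horrocks' restriction argument \cite{ho}. For $d\le j\le n$, let $Z_j=(z_{j+1}=\dots=z_n=0)$ and let $E_j$ be the stalk at $0$ of the double dual of $\cE|_{Z_j}$. It is a reflexive module over $\cO_j=\C\{z_1,\dots,z_j\}$, locally free outside the maximal ideal $\fm$. A reflexive sheaf on a manifold is determined by its restriction to the complement of an analytic set of codimension at least two. Hence $E_d$ is free, and for $j>d$ the module $E_{j-1}$ is the double dual of $F=E_j/z_jE_j$ over $\cO_{j-1}$. Since $E_n$ is the stalk of $\cE$, it suffices to show that $E_j$ is free if $E_{j-1}$ is free and $j\ge4$.

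The natural map $F\to E_{j-1}$ has kernel and cokernel of finite length. Therefore the local cohomology satisfies $H^2_\fm(F)\simeq H^2_\fm(E_{j-1})$, and this vanishes because $E_{j-1}$ is free and $j-1\ge3$. The exact sequence
\[
H^2_\fm(E_j)\xrightarrow{\ z_j\ }H^2_\fm(E_j)\longrightarrow H^2_\fm(F)=0
\]
shows that multiplication by $z_j$ is surjective on $H^2_\fm(E_j)$. By local duality, this module is the Matlis dual of $\Ext^{j-2}(E_j,\cO_j)$. The latter has finite length, since $j-2>0$ and $E_j$ is locally free outside $\fm$. Nakayama's lemma now gives $H^2_\fm(E_j)=0$.

As $E_j$ is reflexive, $H^0_\fm(E_j)$ and $H^1_\fm(E_j)$ vanish too. Thus $E_j$ has depth at least three, and $F$ has depth at least two. Being locally free outside $\fm$, the $\cO_{j-1}$-module $F$ is then reflexive. So $F=E_{j-1}$ is free, $E_j$ has depth $j$, and $E_j$ is free.

\smallskip
{\it Second case: $d=r=2$.} Here $n=4$. The determinant of $\cE$ is reflexive of rank one, hence trivial near $0$. On a small punctured ball $U$, the Koszul complex of $\sigma$ is an exact sequence
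\[
0\longrightarrow\cO_U\longrightarrow\cE^*|_U\xrightarrow{\ \sigma\ }\mathcal I_Z|_U\longrightarrow0.
\]
Since $H^1(U,\cO)=0$, the generators $z_3,z_4$ of $\mathcal I_Z$ lift to sections $e_1,e_2$ of $\cE^*$ on $U$. They form a frame along $Z\setminus\{0\}$, where $\sigma$ induces an isomorphism of $\cE^*|_Z$ with $\mathcal I_Z/\mathcal I_Z^2$. Their determinant extends to a holomorphic function on the ball, without zeros on $Z\setminus\{0\}$. Since $\dim Z=2$, it does not vanish at $0$ either. Thus $\cE^*$ is trivial on a punctured neighborhood of $0$. By reflexivity, $\cE$ is free at $0$.
\qed

\subsection{Proof of lemma \ref{l:24}}\label{ss:25}
The idea is to extend the local polar varieties to two smooth chains in $\ov\Om$, and to compute their intersection number in two ways. Homology and cohomology have rational coefficients. Put $\Sigma=\Om\cap\Sing(\cD)$ and $T=T(w_0)$. We may assume that the metric is Euclidean in a coordinate ball around each point of $\Sigma$, since this does not affect $T$.

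\smallskip
{\it Step 1: two neighborhoods of $T$.} If $x\in T$, then $w_0(x)\notin\cD_x$. Choose a compact neighborhood $N_1$ of $T$ in $\pa\Om$ which is a manifold with boundary, and on which $w_0(x)\notin\cD_x$. The group $\check H^{2q-1}(T)=0$ is the direct limit of the groups $H^{2q-1}(N)$, where $N$ runs through the neighborhoods of $T$. Since $H^{2q-1}(N_1)$ has finite dimension, it restricts to zero on some open neighborhood $N_0\subset N_1$ of $T$. By duality,
\begin{equation}\label{eq:zero}
H_{2q-1}(N_0)\longrightarrow H_{2q-1}(N_1)\quad\text{is the zero map.}
\end{equation}
If $T=\emptyset$, we take $N_0=N_1=\emptyset$.

\smallskip
{\it Step 2: the vector field.} Given a smooth vector field $w$ on $\ov\Om$, write $s=s(w)$ and $t=t(w)$ for the sections (\ref{eq:st}) of $\cD^*$ and $\cQ$ over $\ov\Om\setminus\Sigma$. We choose $w$ with the following properties:
\begin{itemize}
\item[(i)] Near each $p\in\Sigma$, $w$ is a constant admissible vector $v_p$.
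\item[(ii)] On $\pa\Om$, $w$ is homotopic to $w_0$ through fields without zeros. Moreover, $t$ has no zeros on $N_1$, and $s$ has no zeros on $\pa\Om\setminus N_0$.
\item[(iii)] The sections $s$, $t$ and $(s,t)$, as well as their restrictions to $\pa\Om$, are transverse to the zero section.
\end{itemize}
Condition (ii) holds as soon as $w$ is uniformly close to $w_0$ on $\pa\Om$. Condition (i) implies (iii) on a punctured neighborhood of $\Sigma$. Since $\Phi$ is an isomorphism, Thom's transversality theorem gives (iii) everywhere after a small perturbation supported away from $\Sigma$.

Let $A$ and $B$ be the closures in $\ov\Om$ of the zero sets of $s$ and $t$. Outside $\Sigma$ they are submanifolds of real dimensions $2q$ and $2k$, with boundaries in $\pa\Om$. We orient them by means of the complex orientations of $TM$, $\cD^*$ and $\cQ$. Near $p\in\Sigma$ they coincide with the analytic sets $A_{v_p}$ and $B_{v_p}$, with their complex orientations. By (ii), we have $\pa A\subset N_0$ and $B\cap N_1=\emptyset$. Hence $A$ has a fundamental class $[A]\in H_{2q}(\ov\Om,N_0)$, and $B$ has a Lefschetz dual class $\beta\in H^{2q}(\ov\Om,\ov\Om\setminus B)$.

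\smallskip
{\it Step 3: the intersection number is zero.} The number $A\cdot B$ is the value of $\beta$ on the image of $[A]$ under
\[
H_{2q}(\ov\Om,N_0)\longrightarrow H_{2q}(\ov\Om,N_1)\longrightarrow H_{2q}(\ov\Om,\ov\Om\setminus B).
\]
Since $H_{2q}(\ov\Om)=0$, the boundary map $H_{2q}(\ov\Om,N_1)\to H_{2q-1}(N_1)$ is injective. It sends the image of $[A]$ to the class of $\pa A$, which vanishes by (\ref{eq:zero}). Therefore $A\cdot B=0$.

\smallskip
{\it Step 4: the local contributions.} Outside $\Sigma$, the points of $A\cap B$ are the zeros of $w$. They lie in $\Om$, and they are non-degenerate by (iii). At such a zero $x$, the intersection sign is the sign of the determinant of
\[
d(s,t)_x=\Phi_x\circ dw_x\colon T_xM\longrightarrow\cD_x^*\oplus\cQ_x.
\]
By (\ref{eq:sign}), this is $(-1)^k$ times the index of $w$ at $x$. Since $w$ has no zeros near $\Sigma$, these points contribute $(-1)^kI(w_0)$ in total. By (II), each $p\in\Sigma$ contributes $\mu(\cD,p)$. Thus
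\[
0=A\cdot B=(-1)^kI(w_0)+\sum_{p\in\Sigma}\mu(\cD,p),
\]
which is the required formula.
\qed

\section{Corollaries \ref{c:2}, \ref{c:3} and \ref{c:4}}\label{s:3}

\subsection{Proof of corollary \ref{c:2}}
If the map were homotopic to a constant, lemma \ref{l:21} would give $\mu(\cD,0)=0$. This contradicts theorem \ref{t:2}.
\qed

\subsection{Proof of corollary \ref{c:3}}
Let $\Om$ be a small ball around $0$ and put $w_0=X|_{\pa\Om}$. A non-zero vector of $\cD_x$ is not orthogonal to $\cD_x$, so $T(w_0)=\emptyset$. The number $I(w_0)$ is the Milnor number of $X$, which is positive. By lemma \ref{l:24},
\[
0\le\mu(\cD,0)=(-1)^{k-1}I(w_0).
\]
Hence $k$ is odd and $\mu(\cD,0)=I(w_0)$. If the zero is non-degenerate, then $\mu(\cD,0)=1$, and theorem \ref{t:2} gives $k=1$ or $k=n-1$.
\qed

\begin{rem}
Applied to the radial vector field on $\C^{m+1}$, corollary \ref{c:3} recovers the known fact that a proper non-zero holomorphic subbundle of $T\PP^m$ has corank one and can exist only for odd $m$ (cf. \cite{ghs}). The corollary shows that the homogeneity of the cone plays no role in this statement.
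\end{rem}

\subsection{Proof of corollary \ref{c:4}}
Such a manifold $M$ has a finite unramified cover diffeomorphic to a product of two spheres of odd dimension. Therefore $\chi(M)=0$, and $H_{2q}(M,\Q)=0$ for $0<q<n$. If $\Sing(\cD)$ is finite, theorem \ref{t:3} applied to $\Om=M$ shows that the sum of the indices is zero. By theorem \ref{t:2}, $\Sing(\cD)$ is empty.
\qed

\end{document}
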